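\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Nonnegative scalar curvature and minimal hypersurfaces]{Hypersurfaces with nonnegative scalar curvature and stable minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on a hypersurface of $\RR^{n+1}$ with nonnegative scalar curvature, an interface between positive and negative mean curvature is a stable minimal hypersurface of a hyperplane. It is real analytic outside a set of dimension at most $n-8$, and this bound is sharp. Conversely, for $n\ge5$, every strictly stable minimal hypersurface of $\RR^n$ with conical geometry is the interface of a complete embedded hypersurface whose scalar curvature is positive elsewhere. In particular, for each $n\ge 8$ there is a complete hypersurface with nonnegative scalar curvature which is not weakly mean convex and contains no straight line. Thus Sacksteder's alternative for sectional curvature has no analogue for scalar curvature in these dimensions.
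\end{abstract}
\maketitle

\section{Introduction}

A classical theme, going back to Hadamard~\cite{Ha}, is that a sign of the intrinsic curvature of a Euclidean hypersurface forces a sign of its second fundamental form. For sectional curvature the picture is complete. By the theorems of Sacksteder~\cite{S} and Hartman--Nirenberg~\cite{HN}, a complete hypersurface with nonnegative sectional curvature is either convex or a cylinder over a plane curve.

Huang and Wu~\cite{HW} took up the same question for the scalar curvature $R$. They proved that if $R\ge0$, then the mean curvature $H$ does not change sign on a closed hypersurface or on an asymptotically flat one. This led to a positive mass theorem with rigidity, and to the equality case of the Penrose inequality for graphs~\cite{HW2}. For a general complete hypersurface they showed that $H$ can change sign only through unbounded sets. Their example of a sign change is the cylinder $x^{n+1}=(x^n)^3$.

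It is then natural to ask whether cylinders are the only examples, as in Sacksteder's theorem, and, if they are not, along which sets $H$ can change sign. We show that these questions are governed by the theory of stable minimal hypersurfaces in one dimension lower.

All hypersurfaces in this article are embedded and oriented. Put
\[
 S=\cl\{H>0\}\cap\cl\{H<0\}\subset M .
\]
We call a connected component $\Gamma$ of $S$ an \emph{interface} if it has an open neighborhood in $M$ which meets no other component of $S$ and in which $\{H=0\}$ has no interior point. No regularity of $\Gamma$ is assumed. If $M$ is real analytic, then $S$ is semianalytic and all of its components are interfaces.

\begin{THM}\label{th:minimal}
Let $n\ge2$, let $M\subset\RR^{n+1}$ be a $C^{n+1}$ hypersurface with $R\ge0$, and let $\Gamma$ be an interface. Then $\Gamma$ lies in a hyperplane $\Pi$. Outside a closed subset of Hausdorff dimension at most $n-8$, which is empty for $n\le7$, the set $\Gamma$ is a real analytic, two-sided, stable minimal hypersurface of $\Pi$.
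\end{THM}

The bound $n-8$ cannot be improved, because the Simons cone is an interface (Example~\ref{ex:simons}). If $M$ is complete and $n\le 6$, then Theorem~\ref{th:minimal} and the stable Bernstein theorem imply that every interface is an affine $(n-1)$-plane (Corollary~\ref{co:plane}).

Our main result is a converse. Write $\rho(x)=(1+|x|^2)^{1/2}$. Let $\Gamma\subset\RR^n$ be a connected, smooth, properly embedded minimal hypersurface, with unit normal $\eta$ and second fundamental form $B$. We say that $\Gamma$ has \emph{conical geometry} if, for some $c_0>0$,
\begin{equation}\label{eq:tube}
 (y,d)\mapsto y+d\,\eta(y)\quad\text{is an embedding of }\{(y,d)\in\Gamma\times\RR:|d|<c_0\rho(y)\}.
\end{equation}
We say that $\Gamma$ is \emph{strictly stable} if, for some $c_0>0$,
\begin{equation}\label{eq:hardy}
 \int_\Gamma |\nabla\varphi|^2-|B|^2\varphi^2\ge c_0\int_\Gamma\rho^{-2}\varphi^2\qquad\text{for all }\varphi\in C_c^\infty(\Gamma).
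\end{equation}

\begin{THM}\label{th:converse}
Let $n\ge5$, and let $\Gamma\subset\RR^n=\{x^{n+1}=0\}$ be a strictly stable minimal hypersurface with conical geometry. Then there is a smooth, properly embedded hypersurface $M\subset\RR^{n+1}$, diffeomorphic to $\RR^n$, such that
\begin{enumerate}[\upshape (i)]
\item $M\cap\{x^{n+1}=0\}=\Gamma$;
\item $R>0$ on $M\setminus\Gamma$, and $R=0$ on $\Gamma$;
\item $H>0$ where $x^{n+1}>0$, and $H<0$ where $x^{n+1}<0$;
\item $|x^{n+1}|\le C(1+|x|)^{2-\frac n2}$ at each point $(x,x^{n+1})$ of $M$.
\end{enumerate}
\end{THM}

Taking $\Gamma$ to be a hyperplane already gives, for every $n\ge5$, a complete example which is not a cylinder over a curve. By (iv), the example approaches a hyperplane at the rate of the Schwarzschild hypersurface. So the asymptotic flatness in \cite[Theorem 4]{HW}, which controls the tangent planes, cannot be weakened to decay of the height alone.

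From dimension $8$ on there are curved choices of $\Gamma$, and the last trace of a cylinder disappears.

\begin{THM}\label{th:noline}
For every $n\ge8$ there is a smooth, complete, properly embedded hypersurface in $\RR^{n+1}$, diffeomorphic to $\RR^n$, with $R\ge0$, whose mean curvature changes sign and which contains no straight line.
\end{THM}

These results fall short of a classification of all complete hypersurfaces with $R\ge0$. Theorem~\ref{th:minimal} does not treat sign changes across flat open sets or across accumulating families of components. Theorem~\ref{th:converse} does not show that every stable minimal hypersurface is an interface.

The proof of Theorem~\ref{th:minimal} starts from the observation of Huang and Wu that hyperplane sections of $M$ are weakly mean convex wherever $H$ has a sign. We use these sections as barriers on both sides of $\Gamma$, in the form of the sub-calibrations of De~Philippis--Paolini~\cite{DP}. For Theorem~\ref{th:converse}, we fold the hyperplane twice along $\Gamma$, so that the cross-section is a small S-shaped curve. When the size of this curve is a strict supersolution of the Jacobi operator of $\Gamma$, and its shape is suitably chosen, the fold has positive scalar curvature away from $\Gamma$. The two sheets which leave the fold are then joined to rotationally symmetric graphs.

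Section~\ref{se:level} collects the algebraic facts and the level set inequality. Theorem~\ref{th:minimal} is proved in Section~\ref{se:minimal}, and Theorem~\ref{th:converse} in Section~\ref{se:converse}. Section~\ref{se:examples} contains the singular interface and the proof of Theorem~\ref{th:noline}. A lemma on rounding corners is proved in Appendix~\ref{se:appendix}.

\section{The level sets of the height function}\label{se:level}

Let $N$ be a symmetric bilinear form on an $n$-dimensional Euclidean space. Write $\sigma_1(N)=\tr N$ and $2\sigma_2(N)=(\tr N)^2-|N|^2$. We call $N$ \emph{admissible} if $\sigma_1(N)>0$ and $\sigma_2(N)>0$. If $A$ is the second fundamental form of a hypersurface, then $H=\sigma_1(A)$ and $R=2\sigma_2(A)$. In particular, if $R\ge0$, then $A$ vanishes wherever $H$ does.

\begin{lemma}\label{le:algebra}
Let $P$ be a hyperplane with unit normal $e$, and let $\tr_P$ denote the trace of the restriction to $P$.
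\begin{enumerate}[\upshape (i)]
\item If $\sigma_1(N)\ge0$ and $\sigma_2(N)\ge0$, then $\tr_PN\ge0$. If $N$ is admissible, then $\tr_PN>0$.
\item $\sigma_2(N+k\,e\otimes e)=k\tr_PN+\sigma_2(N)\ge k\tr_PN-\frac12|N|^2$ for all $k\in\RR$.
\item If $\sigma_2(N)>0$ and $\tr_PN>0$, then $N$ is admissible.
\item The sum of an admissible form and a nonnegative form is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Under the hypothesis of (i) we have $|N|\le\tr N$, with strict inequality if $N$ is admissible. Since $\tr_PN=\tr N-N(e,e)$, (i) follows. Expanding $\sigma_2$ gives (ii). If $\sigma_2(N)>0$, then $N$ or $-N$ is admissible, so (i) implies (iii). For (iv), add nonnegative forms of rank one successively and use (i) and (ii).
\end{proof}

As in~\cite{HW}, the graph of a function $v$ has mean curvature
\[
 H(v)=\dive\frac{Dv}{\sqrt{1+|Dv|^2}}
\]
with respect to its upward normal. The case $\delta=0$ of the next lemma is contained in \cite[Corollary 2.3]{HW}.

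\begin{lemma}\label{le:level}
Suppose that $v\in C^2$, that $H(v)\ge0$, and that the graph of $v$ has $R\ge0$. Then
\[
 \dive\frac{Dv}{\sqrt{\delta+|Dv|^2}}\ge0\qquad\text{for }0<\delta\le1 .
\]
The same holds for $\delta=0$ at the points where $Dv\ne0$.
\end{lemma}
\begin{proof}
Where $Dv=0$, the assertion is that $\Delta v\ge 0$, which is $H(v)\ge0$. Elsewhere put $e=Dv/|Dv|$ and $a=\Delta v-v_{ee}$. The metric of the graph is Euclidean on $e^\perp$, so Lemma~\ref{le:algebra}(i) gives $a\ge0$. The inequality $H(v)\ge0$ reads $a+v_{ee}/(1+|Dv|^2)\ge0$. We need
\[
 a+\frac{\delta}{\delta+|Dv|^2}\,v_{ee}\ge0 .
\]
This is a convex combination of the two preceding inequalities, because $0\le\delta/(\delta+|Dv|^2)\le1/(1+|Dv|^2)$.
\end{proof}

We shall also use the following result of Sacksteder~\cite{S}; a proof is given in \cite[Lemma 3.6]{HW}.

\begin{lemma}\label{le:sack}
On a $C^{n+1}$ hypersurface of $\RR^{n+1}$, a connected set of points with $A=0$ lies in a hyperplane which is tangent to the hypersurface at each of these points.
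\end{lemma}

\section{Interfaces are stable minimal hypersurfaces}\label{se:minimal}

Let $M$ and $\Gamma$ be as in Theorem~\ref{th:minimal}, and let $V$ be a neighborhood of $\Gamma$ as in the definition of an interface. Set
\[
 W_+=V\setminus\cl\{H<0\},\qquad W_-=V\setminus\cl\{H>0\}.
\]
These sets are open, and their union is $V\setminus\Gamma$. They are disjoint, since $H$ would vanish on their intersection. We have $\pm H\ge0$ on $W_\pm$.

On $\Gamma$ we have $H=0$, and hence $A=0$. By Lemma~\ref{le:sack}, $\Gamma$ lies in a hyperplane $\Pi$ tangent to $M$ along $\Gamma$. We choose coordinates so that $\Pi=\{x^{n+1}=0\}$ and the normal of $M$ points upward along $\Gamma$. Near any compact subset of $\Gamma$, the hypersurface is the graph of a $C^{n+1}$ function $u$ over an open subset of $\Pi$, and we identify it with that subset.

The functions $u$, $Du$ and $D^2u$ vanish on $\Gamma$. Therefore
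\[
 u_+=u\,\mathbf 1_{W_+},\qquad u_-=-u\,\mathbf 1_{W_-}
\]
are of class $C^2$, and both satisfy the hypotheses of Lemma~\ref{le:level}.

\begin{lemma}\label{le:positive}
Every point of $\Gamma$ lies in the closure of $\{u_+>0\}$ and in the closure of $\{u_->0\}$.
\end{lemma}
\begin{proof}
Suppose that $u_+\le0$ near $q\in\Gamma$. Then $q$ is a local maximum of $u_+$. The strong maximum principle for $H(u_+)\ge0$ gives $u_+\equiv0$ near $q$. This is impossible, because $q\in\cl\{H>0\}$. The argument for $u_-$ is the same.
\end{proof}

Fix a ball $U\subset\Pi$, centered at a point of $\Gamma$, such that $u$ is defined near $\overline U$. Denote the perimeter in $U$ by $P(\,\cdot\,;U)$. We use the following standard facts~\cite{G}.
\begin{itemize}
\item A sequence of perimeter minimizing sets in $U$ has a subsequence which converges in $L^1_{\rm loc}$ to a perimeter minimizing set.
\item The boundary of a perimeter minimizing set is a real analytic minimal hypersurface, outside a closed set of dimension at most $n-8$ which is empty for $n\le7$.
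\end{itemize}

\begin{prop}\label{pr:minimizer}
There is a perimeter minimizing set $E$ in $U$ which, up to null sets, contains $\{u_+>0\}\cap U$ and is disjoint from $\{u_->0\}$.
\end{prop}
\begin{proof}
By Sard's theorem and the coarea formula, almost every $t>0$ is a regular value of both $u_+$ and $u_-$ for which the sets $F_\pm=\{u_\pm>t\}\cap U$ have finite perimeter in $U$. Fix such a $t$. The sets $F_+$ and $F_-$ are disjoint. We claim that
\begin{equation}\label{eq:oneside}
 P(G\cup F_\pm;U)\le P(G;U)\qquad\text{whenever }F_\pm\setminus G\Subset U .
\end{equation}

Write $F=F_\pm$ and $\xi=Du_\pm/\sqrt{\delta+|Du_\pm|^2}$. Choose a ball $U'$ with $F\setminus G\Subset U'\Subset U$, and let $\mu$ denote inner unit normals. The Gauss--Green formula and Lemma~\ref{le:level} give
\begin{align*}
 P(F\cap G;U')&\ge\int_{\p^*(F\cap G)\cap U'}\langle\xi,\mu\rangle\\
 &=\int_{\p F\cap U'}\langle\xi,\mu\rangle+\int_{F\setminus G}\dive\xi
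 \ \ge\int_{\p F\cap U'}\langle\xi,\mu\rangle .
\end{align*}
As $\delta\to0$, the last integral tends to $P(F;U')$. Since
\[
 P(F\cup G;U')+P(F\cap G;U')\le P(F;U')+P(G;U'),
\]
we obtain \eqref{eq:oneside}.

Let $E_t$ minimize $P(\,\cdot\,;U)$ among the sets $E$ with $F_+\subset E\subset U\setminus F_-$. Let $E'$ agree with $E_t$ outside a compact subset of $U$. We apply \eqref{eq:oneside} first to $E'$ and $F_+$, and then to $U\setminus(E'\cup F_+)$ and $F_-$. This gives
\[
 P(E_t;U)\le P\big((E'\cup F_+)\setminus F_-;U\big)\le P(E'\cup F_+;U)\le P(E';U).
\]
So $E_t$ is perimeter minimizing in $U$ without the constraint. A subsequential limit as $t\to0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimal}]
Let $E$ be as in Proposition~\ref{pr:minimizer}, and let $N$ be the support of its perimeter measure. By Lemma~\ref{le:positive}, every neighborhood of a point of $\Gamma\cap U$ meets both $E$ and its complement in positive measure. Hence $\Gamma\cap U\subset N$.

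Suppose that $q\in\Gamma\cap U$ is a regular point of $N$. Then $N$ divides a small neighborhood of $q$ into two connected open sets. Each of them misses $\Gamma$, so each lies in $W_+$ or in $W_-$. Both cases occur, by Lemma~\ref{le:positive}. Near $q$, therefore, every point of $N$ lies in $\cl W_+\cap\cl W_-$, and so in $\Gamma$. Thus $\Gamma=N$ near $q$, with $W_+$ on one side and $W_-$ on the other. This proves all the assertions except stability.

Let $\eta$ be the unit normal of the regular part of $\Gamma$ in $\Pi$ which points into $W_+$, and let $L=\Delta+|B|^2$ be its Jacobi operator. Suppose that the regular part is unstable. Then it contains a smooth, compact, connected domain $D$ with a Dirichlet eigenfunction $f_1$, positive in the interior, such that $Lf_1=\lambda f_1$ and $\lambda>0$.

Let $g\ge0$ be a smooth function on $D$ which equals $\operatorname{dist}(\cdot,\p D)^2$ near $\p D$. For small $\theta>0$, the function $f=f_1+\theta g$ vanishes on $\p D$, is positive in the interior, and satisfies $Lf>0$ on all of $D$. Consider
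\[
 \Gamma_s=\{y+sf(y)\eta(y):y\in D\},
\]
and let $\eta_s$ be the unit normal of $\Gamma_s$ close to $\eta$. There is $s_0>0$ such that
\[
 \dive_{\Gamma_s}\eta_s=-sLf+O(s^2)<0\qquad\text{for }0<s\le s_0 .
\]

By Lemma~\ref{le:positive}, $u_+$ is positive somewhere on $\bigcup_{0<s<s_0}\Gamma_s$. Choose a regular value $t>0$ of $u_+$ smaller than this positive value. Let $s$ be the least parameter for which $\Gamma_s$ meets $\{u_+\ge t\}$. Since $u_+=0$ on $D$, we have $0<s<s_0$, and a point $x_0$ of contact is an interior point of $\Gamma_s$.

Near $x_0$, the set $\{u_+\ge t\}$ lies on the side of $\Gamma_s$ into which $\eta_s$ points. Hence $u_+(x_0)=t$ and $Du_+/|Du_+|=\eta_s$ at $x_0$. Comparing the two tangent hypersurfaces, we find
\[
 \dive\frac{Du_+}{|Du_+|}\le\dive_{\Gamma_s}\eta_s<0\qquad\text{at }x_0 .
\]
This contradicts Lemma~\ref{le:level}.
\end{proof}

\begin{cor}\label{co:plane}
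Let $2\le n\le6$, and let $M\subset\RR^{n+1}$ be a complete $C^{n+1}$ hypersurface with $R\ge0$. Then every interface is an affine $(n-1)$-plane.
\end{cor}
\begin{proof}
An interface is a closed subset of $M$. By Theorem~\ref{th:minimal}, it is therefore a complete, connected, two-sided, stable minimal hypersurface of $\RR^n$. Such a hypersurface is an affine hyperplane when $n\le 6$. This is trivial for $n=2$. It is proved in \cite{dCP,FCS,Po} for $n=3$, in \cite{CL} for $n=4$, in \cite{CLMS} for $n=5$, and in \cite{Ma} for $n=6$.
\end{proof}

\section{Hypersurfaces with a prescribed interface}\label{se:converse}

In this section $n\ge5$, and $\Gamma$ satisfies \eqref{eq:tube} and \eqref{eq:hardy} with a common constant $c_0\le\frac12$. We write $t=x^{n+1}$ and
\[
 L=\Delta_\Gamma+|B|^2,\qquad\alpha=\frac{n-3}2,\qquad b=\frac{n-4}2 .
\]
The letters $C$, $c$ and the implied constants denote positive numbers which depend only on $\Gamma$, unless we say otherwise.

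By \eqref{eq:tube} we have $|B|\le C/\rho$. Hence an intrinsic ball of radius $c\rho(y)$ about $y\in\Gamma$ is a minimal graph of small slope, and elliptic regularity gives $|\nabla^jB|\le C_j\rho^{-1-j}$. Computing the volume of the tube over dyadic annuli, we also see that $\Gamma\cap\{\rho\le r\}$ has area at most $Cr^{n-1}$.

We first construct the function which will determine the size of the fold. The weighted estimate in the proof is of the type introduced by Agmon~\cite{Ag}.

\begin{lemma}\label{le:weight}
There is a smooth function $w$ on $\Gamma$ such that
\[
 Lw=-\rho^{-\alpha-2},\qquad w\ge c\rho^{-\alpha},\qquad|\nabla^jw|\le C\rho^{-\alpha-j}\quad(j=0,1,2).
\]
\end{lemma}
\begin{proof}
Exhaust $\Gamma$ by smooth compact domains $D_i$. By \eqref{eq:hardy}, the Dirichlet problem for $Lw_i=-\rho^{-\alpha-2}$ on $D_i$ with zero boundary values has a solution, and $w_i\ge0$. For $r\ge1$, let
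\[
 \psi=e^{-\theta|\log(\rho/r)|},\qquad\theta=\sqrt{c_0/2},
\]
so that $|\nabla\psi|\le\theta\psi/\rho$. Multiplying the equation by $\psi^2w_i$ and applying \eqref{eq:hardy} to $\psi w_i$, we get
\[
 c_0\int\rho^{-2}\psi^2w_i^2\le\int\rho^{-\alpha-2}\psi^2w_i+\theta^2\int\rho^{-2}\psi^2w_i^2 .
\]
The Cauchy--Schwarz inequality and the area bound now give
\[
 \int\rho^{-2}\psi^2w_i^2\le C\int\rho^{1-n}\psi^2\le C,
\]
uniformly in $i$ and $r$.

Taking $r=\rho(y)$, we see that the average of $w_i^2$ over the ball of radius $c\rho(y)$ about $y$ is at most $C\rho(y)^{-2\alpha}$. By the interior estimates at this scale, a subsequence converges to a solution $w\ge0$ which satisfies the stated upper bounds.

For the lower bound, note that $\Delta_\Gamma w\le-\rho^{-\alpha-2}$ and $\Delta_\Gamma|x-y|^2=2(n-1)$. So $w+c\rho(y)^{-\alpha-2}|x-y|^2$ is superharmonic on the same ball. The minimum principle gives $w(y)\ge c\rho(y)^{-\alpha}$.
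\end{proof}

Let $\e=\e_0w$, where $\e_0>0$ will be chosen later. There is $c_1>0$, depending only on $\Gamma$, such that
\begin{equation}\label{eq:super}
 -\Delta_\Gamma\e\ge|B|^2\e+c_1\rho^{-2}\e .
\end{equation}
We use $(y,d)$ as coordinates on the tube in \eqref{eq:tube}. We regard $\e$ as a function of $(y,d,t)$ which depends only on $y$. Unless an argument is shown, $\rho$ and $B$ are evaluated at $y$.

Put $P=T_y\Gamma$, and assume $|d|\le c_0\rho/2$. If $k_i$ are the principal curvatures of $\Gamma$, then the eigenvalues of $D^2d$ on $P$ are $-k_i/(1-dk_i)$, and $P^\perp$ lies in the kernel of $D^2d$. Since $\sum k_i=0$,
\begin{equation}\label{eq:d}
 \tr_PD^2d=-d|B|^2+O(d^2\rho^{-3}),\qquad|D^2d|\le|B|+C|d|\rho^{-2}.
\end{equation}
Moreover $D\e\in P$, and Lemma~\ref{le:weight} gives
\begin{equation}\label{eq:e}
 |D\e|\le\frac{C\e}{\rho},\qquad|D^2\e|\le\frac{C\e}{\rho^2},\qquad\tr_PD^2\e=\Delta_\Gamma\e+O(|d|\e\rho^{-3}).
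\end{equation}

For an odd integer $m\ge3$, consider the S-shaped curve
\[
 \sigma(s)=s-s^{3m},\qquad\tau(s)=\frac{s^m}m,\qquad s\in\RR .
\]
For $0<\kappa\le c_0/2$, define
\[
 X(y,s)=\big(y+\e(y)\sigma(s)\eta(y),\ \e(y)\tau(s)\big)
 \quad\text{on}\quad\big\{\e\,(|s|+|s|^{3m})<\kappa\rho\big\}.
\]
The curve $(\sigma,\tau)$ is regular and $\tau$ is injective. Hence $X$ parametrizes a smooth embedded hypersurface $\Sigma$. Near $s=0$ it is a graph over $\RR^n$ of height $O(|d|^m)$, so $A=0$ along $\Gamma$.

\begin{prop}\label{pr:fold}
If $m$ is large and $\kappa$ is small, depending only on $\Gamma$, then for every $\e_0>0$ the hypersurface $\Sigma$ has $R>0$ wherever $s\ne0$. With respect to the unit normal which points upward along $\Gamma$, its mean curvature has the sign of $s$.
\end{prop}
\begin{proof}
Replacing $(\eta,t,s)$ by $(-\eta,-t,-s)$ preserves the construction, so we may assume $s>0$. Write
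\[
 p=s,\qquad q=s^{3m},\qquad\lambda=\frac{\e(p+q)}\rho<\kappa .
\]
On the curve we have $\sigma=f(\tau)$, where $f(\tau)=(m\tau)^{1/m}-(m\tau)^3$. Put $h=f-\tau f'$. Then
\begin{equation}\label{eq:profile}
\begin{gathered}
 \sigma=p-q,\qquad\tau f'=\frac pm-3q,\qquad h=\Big(1-\frac1m\Big)p+2q,\\
 -\tau^2f''=\frac{m-1}{m^2}\,p+6q\ge\frac p{2m}+6q,\qquad\tau\le\frac{\max\{p,q\}}m .
\end{gathered}
\end{equation}
In particular, $\frac12(p+q)\le h\le2(p+q)$.

The part $s>0$ of $\Sigma$ is a zero set of $F=d-\e f(t/\e)$. Set
\[
 \omega_1=Dd-\sigma D\e,\qquad\omega_2=Dt-\tau D\e,\qquad Q=D^2d-h\,D^2\e .
\]
Along $\Sigma$ we have
\[
 DF=\omega_1-f'\omega_2,\qquad D^2F=-\frac{f''}\e\,\omega_2\otimes\omega_2+Q .
\]
Let $T$ be the tangent space of $\Sigma$. The second fundamental form with respect to $-DF/|DF|$ is $D^2F|_T/|DF|$. This normal tends to $\p_t$ as $s\to0$, because $f'\to+\infty$. So we must show that $D^2F|_T$ is admissible.

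Let $P'=\omega_1^\perp\cap\omega_2^\perp$. This is a hyperplane in $T$. It is the graph over $P$ of the linear map
\[
 v\mapsto\langle D\e,v\rangle(\sigma\eta+\tau\p_t),
\]
whose norm is at most $C\lambda$. Passing from $P$ to $P'$ therefore changes the trace of $D^2\e$ by $O(\lambda|D^2\e|)$. It changes the trace of $D^2d$ only by $O(\lambda^2|D^2d|)$, because $P^\perp$ lies in the kernel of $D^2d$. From $d=\e\sigma$, \eqref{eq:d} and \eqref{eq:e}, we obtain
\[
 \tr_{P'}Q=-\e\sigma|B|^2-h\,\Delta_\Gamma\e+O(\lambda^2\rho^{-1}).
\]
We have $h-\sigma=3q-p/m$ and $\lambda^2\rho^{-1}\le\kappa\e(p+q)\rho^{-2}$. Thus \eqref{eq:super} gives
\begin{equation}\label{eq:trace}
\begin{split}
 \frac1\e\tr_{P'}Q&\ge\Big(\frac{c_1}2-\frac Cm-C\kappa\Big)\frac{p+q}{\rho^2}+3q|B|^2\\
 &\ge\frac{c_1}4\,\frac{p+q}{\rho^2}+3q|B|^2>0,
\end{split}
\end{equation}
provided that $m$ is large and $\kappa$ is small. By \eqref{eq:d} and \eqref{eq:e} we also have $|Q|\le|B|+C\kappa/\rho$, so that
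\begin{equation}\label{eq:Q}
 \tfrac12|Q|^2\le|B|^2+C\kappa^2\rho^{-2}.
\end{equation}

Let $e\in T$ be a unit vector orthogonal to $P'$. Then $e$ lies in the span of $\omega_1$ and $\omega_2$. The Gram matrix of these two vectors is $I+|D\e|^2(\sigma,\tau)\otimes(\sigma,\tau)\ge I$. Hence $\langle\omega_1,e\rangle^2+\langle\omega_2,e\rangle^2\ge1$. Since $\langle\omega_1,e\rangle=f'\langle\omega_2,e\rangle$, it follows that
\[
 \langle\omega_2,e\rangle^2\ge\frac1{1+(f')^2}.
\]
Put $\Lambda=\tau^2+(\tau f')^2$. By \eqref{eq:profile}, $\Lambda\le2p^2/m^2+10q^2$. We now combine Lemma~\ref{le:algebra}(ii) with \eqref{eq:profile}, \eqref{eq:trace} and \eqref{eq:Q}:
\begin{align*}
 \Lambda\,\sigma_2(D^2F|_T)
 &\ge(-\tau^2f'')\,\frac{\tr_{P'}Q}\e-\frac\Lambda2|Q|^2\\
 &\ge\Big(\frac p{2m}+6q\Big)\Big(\frac{c_1}4\,\frac{p+q}{\rho^2}+3q|B|^2\Big)\\
 &\qquad-\Big(\frac{2p^2}{m^2}+10q^2\Big)\Big(|B|^2+\frac{C\kappa^2}{\rho^2}\Big)\\
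 &\ge\Big(\frac{c_1}{8m}-\frac C{m^2}\Big)\frac{p^2}{\rho^2}
 +\Big(\frac{3c_1}2-C\kappa^2\Big)\frac{q^2}{\rho^2}+8q^2|B|^2 .
\end{align*}
This is positive when $m$ is large and $\kappa$ is small. Finally, $\tr_{P'}D^2F=\tr_{P'}Q>0$, so $D^2F|_T$ is admissible by Lemma~\ref{le:algebra}(iii).
\end{proof}

We call a function \emph{admissible} if the second fundamental form of its graph, taken with respect to the downward normal, is admissible.

\begin{lemma}\label{le:cap}
For every $a>0$, the function $v(x)=a\rho(x)^{-b}$ is admissible on $\RR^n$.
\end{lemma}
\begin{proof}
Let $r=|x|$ and $W=\sqrt{1+|Dv|^2}$. The graph has the principal curvature $k=ab\rho^{-b-2}/W>0$ with multiplicity $n-1$. The remaining principal curvature is
\[
 k'=\frac k{W^2}\Big(1-(b+2)\frac{r^2}{\rho^2}\Big)>-(b+1)k=-\frac{n-2}2\,k .
\]
Hence $\sigma_1>0$ and $\sigma_2=(n-1)k\big(k'+\frac{n-2}2k\big)>0$.
\end{proof}

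\begin{proof}[Proof of Theorem~\ref{th:converse}]
Fix $m$ and $\kappa$ as in Proposition~\ref{pr:fold}, with $\kappa<1/(6b)$. From now on the constants may depend on $m$ and $\kappa$. Take $\e_0$ so small that $\e<\kappa\rho/16$. The hypersurface $\Gamma$ divides $\RR^n$ into two components $E_+$ and $E_-$, where $\eta$ points into $E_+$.

The part $0\le s\le1$ of $\Sigma$ lies over $\overline{E_+}$. At $s=1$ it has returned to $d=0$, at height $\e/m$. For $s\ge1$ the function $\sigma$ is strictly decreasing, and $|d|=\e(q-p)$. Since $p\le\max\{2,q-p\}$, we have $\e(p+q)\le3|d|+4\e$. Hence $\Sigma$ contains the graph of a function $v_1$ over
\[
 \Omega=\{-\kappa\rho/4<d<0\}\subset E_- ,
\]
and $v_1$ is smooth up to $d=0$. On this graph $f'<0$, so the normal $-DF/|DF|$ points downward. Thus $v_1$ is admissible by Proposition~\ref{pr:fold}. From $v_1=\e q^{1/3}/m$ and $|d|\le\e q<\kappa\rho$, we obtain
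\begin{equation}\label{eq:v1}
 v_1\ge\frac{\e^{2/3}|d|^{1/3}}m,\qquad
 \frac{\p v_1}{\p|d|}=\frac{s^{m-1}}{3ms^{3m-1}-1}>\frac{v_1}{3\e q}>\frac{v_1}{3\kappa\rho}.
\end{equation}

Let $v_2(x)=\e_0^{5/6}\rho(x)^{-b}$, which is admissible by Lemma~\ref{le:cap}. On $\Omega$ we have $\frac12\rho(y)\le\rho(x)\le2\rho(y)$. For $\e_0$ small, the two functions compare as follows.
\begin{itemize}
\item At $d=0$ we have $v_1\le C\e_0\rho^{-\alpha}<v_2$, because $\alpha>b$.
\item For $|d|\ge\kappa\rho/8$, \eqref{eq:v1} gives $v_1\ge c\,\e_0^{2/3}\rho^{-(n-4)/3}>v_2$.
\item On $Z=\{v_1=v_2\}$ we have $|Dv_2|\le2bv_2/\rho<v_1/(3\kappa\rho)<|Dv_1|$.
\end{itemize}
So $Z$ is a closed subset of $\RR^n$ contained in $\Omega$, and $Dv_1\ne Dv_2$ on $Z$.

We apply Lemma~\ref{le:round} in a neighborhood of $Z$ whose closure is contained in $\Omega$, and extend the resulting function by $v_2$ to the rest of $E_-$. This gives a smooth admissible function $v$ on $E_-$, with $0<v\le v_2$, which agrees with $v_1$ near $\Gamma$. Let
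\[
 M_+=X(\Gamma\times[0,1])\cup\{(x,v(x)):x\in E_-\}.
\]
The two pieces lie over disjoint sets and join smoothly along $s=1$.

In the same way, with $(\eta,t,s)$ replaced by $(-\eta,-t,-s)$, we obtain $M_-$. It consists of $X(\Gamma\times[-1,0])$ and the graph of a negative function over $E_+$. We have $\pm t>0$ on $M_\pm\setminus\Gamma$, and both halves agree with $\Sigma$ near $\Gamma$. Therefore $M=M_+\cup M_-$ is a smooth embedded hypersurface, and it is a closed subset of $\RR^{n+1}$.

As a manifold, $M$ is obtained by cutting $\RR^n$ along $\Gamma$ and inserting $\Gamma\times[-1,1]$. So it is diffeomorphic to $\RR^n$. Property (i) is clear. Properties (ii) and (iii) follow from Proposition~\ref{pr:fold} and the admissibility of $v$. Property (iv) follows from $v\le v_2$ and $\e\le C\rho^{-\alpha}$.
\end{proof}

\section{Examples}\label{se:examples}

The first example shows that the regularity in Theorem~\ref{th:minimal} is optimal. The function $f$ below is a variant of the one used in~\cite{DP}.

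\begin{ex}\label{ex:simons}
On $\RR^8=\RR^4\times\RR^4$, with points $(x,y)$, let
\[
 r^2=|x|^2+|y|^2,\qquad q=|x|^2-|y|^2,\qquad f=r^\beta q .
\]
Put $k=\beta^2+4\beta$ and $z=q^2/r^4$. Then
\begin{gather*}
 \Delta f=\beta(\beta+10)r^{\beta-2}q,\qquad|Df|^2=r^{2\beta+2}(4+kz),\\
 D^2f(Df,Df)=r^{3\beta}q\,\big[4(\beta+1)(\beta+2)+4k+kz(\beta^2+3\beta-2)\big].
\end{gather*}
Consequently,
\[
 |Df|^2\Delta f-D^2f(Df,Df)=r^{2\beta}f\,\big[4(\beta-1)(2-\beta)+kz(7\beta+2)\big].
\]
Take $\beta=3/2$. Then the bracket is at least $1$.

Let $u=f^m$ with $m$ odd. This function is smooth away from the origin, and of class $C^j$ for all $j<7m/2$. Restrict it to a ball about the origin in which $|Du|\le1$. Where $q>0$, the second fundamental form of its graph is a positive multiple of
\[
 N=D^2f+\frac{m-1}f\,Df\otimes Df .
\]
The metric of the graph is $I+Du\otimes Du$, which is Euclidean on $Df^\perp$. The trace of $N$ on $Df^\perp$ is at least $r^3f/|Df|^2>0$. By Lemma~\ref{le:algebra}(ii), with respect to the metric of the graph,
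\[
 \sigma_2(N)\ge\frac{m-1}2\,r^3-\frac12|D^2f|^2\ge\Big(\frac{m-1}2-C\Big)r^3 .
\]
For large $m$, we therefore have $R>0$ and $H>0$ where $q>0$. Exchanging $x$ and $y$ shows that $R>0$ and $H<0$ where $q<0$. So the part of the Simons cone $\{q=0\}$ in the ball is an interface. Products with $\RR^{n-8}$ give interfaces whose singular set has dimension $n-8$.
\end{ex}

We now recall the minimal hypersurfaces needed for Theorem~\ref{th:noline}. For $n\ge8$, consider the cone
\[
 \mathbf C=\{(x,y)\in\RR^4\times\RR^{n-4}:(n-5)|x|^2=3|y|^2\}.
\]
It is area minimizing~\cite{BDG,La}, and in fact strictly minimizing \cite[Section 3]{HS}, \cite{Lin}. Let $\gamma$ be the smaller root of $\gamma(n-3-\gamma)=n-2$, so that
\[
 1<\gamma<\frac{n-3}2 .
\]
By Hardt--Simon \cite[Theorems 2.1 and 3.2]{HS}, each component of $\RR^n\setminus\mathbf C$ contains a connected, smooth, properly embedded minimal hypersurface $\Gamma$ with the following properties.
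\begin{itemize}
\item It is transverse to the rays from the origin.
\item Outside a compact set, it is the normal graph over $\mathbf C$ of a function $ar^{-\gamma}+O(r^{-\gamma-\delta})$, where $a,\delta>0$, with the corresponding estimates for the derivatives.
\end{itemize}

\begin{prop}\label{pr:leaf}
The hypersurface $\Gamma$ has conical geometry, is strictly stable, and contains no straight line.
\end{prop}
\begin{proof}
Property \eqref{eq:tube} holds because $\Gamma$ is smooth, embedded, and smoothly asymptotic to a cone with smooth link.

Let $J$ be the normal component of the position vector of $\Gamma$. By transversality, we may choose $\eta$ so that $J>0$. Then $LJ=0$. The asymptotic expansion gives $J=(1+\gamma)ar^{-\gamma}(1+o(1))$, so $J$ is comparable to $\rho^{-\gamma}$. For $\varphi=J\psi$ with compact support,
\[
 \int_\Gamma|\nabla\varphi|^2-|B|^2\varphi^2=\int_\Gamma J^2|\nabla\psi|^2 .
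\]
The end of $\Gamma$ is bi-Lipschitz to $\mathbf C\cap\{r\ge r_0\}$. Put $\beta=n-3-2\gamma>0$. Expanding $\int_{r_0}^\infty(\psi_r+\frac\beta{2r}\psi)^2r^{\beta+1}dr\ge0$ along each ray gives
\[
 \int_{r_0}^\infty\psi_r^2\,r^{\beta+1}\,dr\ge\frac\beta2\,r_0^\beta\,\psi(r_0)^2+\frac{\beta^2}4\int_{r_0}^\infty\psi^2r^{\beta-1}\,dr .
\]
Thus $\int_\Gamma J^2|\nabla\psi|^2$ controls the integral of $\rho^{-2}\varphi^2$ over the end, as well as the $L^2$ norm of $\psi$ on the boundary of the end. The Poincar\'e inequality on the remaining compact part of $\Gamma$ then yields \eqref{eq:hardy}.

Finally, the polynomial $(n-5)|x|^2-3|y|^2$ is $O(\rho^{1-\gamma})$ on $\Gamma$. Along a line contained in $\Gamma$ it would tend to zero, and so it would vanish identically. This is impossible, because $\Gamma\cap\mathbf C=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:noline}]
Apply Theorem~\ref{th:converse} to the hypersurface $\Gamma$ of Proposition~\ref{pr:leaf}. The resulting $M$ is properly embedded, and hence complete. It has $R\ge0$, and its mean curvature takes both signs.

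Suppose that $M$ contains a line. By property (iv), the affine function $x^{n+1}$ tends to zero along the line, so it vanishes there. By property (i), the line lies in $\Gamma$. This contradicts Proposition~\ref{pr:leaf}.
\end{proof}

\appendix
\section{Rounding a corner}\label{se:appendix}

The following lemma uses the regularized maximum, which goes back to Richberg~\cite{Ri}. The scale of the regularization is allowed to vary, since the corner is not compact.

\begin{lemma}\label{le:round}
Let $v_1$ and $v_2$ be smooth, positive, admissible functions on an open set $\Omega\subset\RR^n$. Suppose that $Dv_1\ne Dv_2$ on $Z=\{v_1=v_2\}$. Then, for every neighborhood $V$ of $Z$ in $\Omega$, there is a smooth admissible function $v$ on $\Omega$ with $0<v\le\min\{v_1,v_2\}$, which equals $\min\{v_1,v_2\}$ outside $V$.
\end{lemma}
\begin{proof}
Call a pair $(\xi,N)$ admissible if the form $N$ is admissible with respect to the metric $I+\xi\otimes\xi$. This is an open condition. A function $v$ is admissible exactly when $(Dv,-D^2v)$ is admissible at every point.

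Fix a smooth, even, convex function $\chi$ with $\chi(s)=|s|$ for $|s|\ge1$ and $\chi''>0$ on $(-1,1)$. Put $g=(v_1-v_2)/2$. For a smooth positive function $\delta$, let
\[
 v=\frac{v_1+v_2}2-\delta\,\chi(g/\delta).
\]
Then $v\le\min\{v_1,v_2\}$, with equality where $|g|\ge\delta$. Write $s=g/\delta$ and $\lambda=(1-\chi'(s))/2$, and set
\[
 \xi_\lambda=\lambda Dv_1+(1-\lambda)Dv_2,\qquad N_\lambda=-\lambda D^2v_1-(1-\lambda)D^2v_2 .
\]
Where $|s|\le1$, we have
\begin{align*}
 Dv&=\xi_\lambda-(\chi-s\chi')D\delta,\\
 -D^2v&=N_\lambda+\frac{\chi''}\delta\,(Dg-sD\delta)\otimes(Dg-sD\delta)+(\chi-s\chi')D^2\delta .
\end{align*}

Fix $z\in Z$. There is $\lambda_0>0$ such that $(\xi_\lambda,N_\lambda)$ is admissible at $z$ for all $\lambda\in[0,\lambda_0]\cup[1-\lambda_0,1]$. On the hyperplane $Dg^\perp$, the metric $I+\xi_\lambda\otimes\xi_\lambda$ does not depend on $\lambda$. By Lemma~\ref{le:algebra}(i), both $N_0$ and $N_1$ have positive trace on this hyperplane, and so does every $N_\lambda$. By Lemma~\ref{le:algebra}(ii) and (iii), there is $k>0$ such that $(\xi_\lambda,N_\lambda+k\,Dg\otimes Dg)$ is admissible at $z$ for all $\lambda\in[0,1]$.

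When $\lambda\in[\lambda_0,1-\lambda_0]$, the number $\chi''(s)$ is bounded below by a positive constant, so $\chi''/\delta\ge k$ if $\delta$ is small. By openness and Lemma~\ref{le:algebra}(iv), there are a ball $U_z\Subset V$ about $z$ and a number $\theta_z>0$ with the following property: $v$ is admissible at each point of $U_z$ at which $\delta+|D\delta|+|D^2\delta|<\theta_z$.

Cover $Z$ by a subfamily of these balls which is locally finite in $\Omega$. Take $\delta=\sum c_i\varphi_i$, where $\{\varphi_i\}$ is a locally finite partition of unity on $\Omega$ with compact supports. If the constants $c_i>0$ are small enough, then the bound by $\theta_z$ holds on each chosen ball $U_z$, we have $\delta<|g|$ outside the union of these balls, and $v>0$. This $v$ has the required properties.
\end{proof}

\end{document}
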